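\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Effective birationality with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a nef and big Weil divisor on a normal projective variety $X$ such that $N-K_X$ is pseudo-effective. We show that, whatever the singularities of $X$, the only obstruction to the effective birationality of $N$ is a covering family of rational curves of small degree. The bound is optimal up to a constant depending on the dimension, and it extends to real coefficients. As applications, we determine the birationality index of any Fano variety up to such a constant, and we prove a Fujita-type theorem for Weil divisors.
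\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$.

Given a big divisor $N$ on a projective variety $X$, the effective birationality problem asks for a uniform $m$ such that $|mN|$ defines a birational map. It is the first step in most boundedness theorems. It was solved for varieties of general type in \cite{HM06,Tak06,Tsu06}, for lc pairs of log general type with DCC coefficients in \cite{HMX14}, and for $\epsilon$-lc Fano varieties in \cite{Bir19}. Birkar \cite[Theorem 1.1]{Bir23} then solved it for any nef and big Weil divisor $N$ on an $\epsilon$-lc variety such that $N-K_X$ is pseudo-effective.

Each of these theorems restricts the singularities, and the last two are false for klt varieties (see \cite[Sections 1 and 7]{Bir23}). This leaves the problem of finding what governs effective birationality when the singularities are not restricted. We solve that problem here. Let $\ell(N)$ be the infimum of $N\cdot C$, where $C$ is a general member of a covering family of rational curves on $X$. If $X$ is not uniruled, then $\ell(N)=+\infty$.

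\begin{thm}\label{thm: main}
For every positive integer $d$ there is a positive integer $c$ with the following property. Let $\delta\in(0,1]$, and assume that
\begin{enumerate}
\item $X$ is a normal projective variety of dimension $d$,
\item $B\geq0$ is an $\Rr$-divisor whose non-zero coefficients are at least $\delta$,
\item $N$ is a nef and big $\Rr$-Cartier $\Rr$-divisor with $\Supp\{N\}\subset\Supp B$, and
\item $N-(K_X+B)$ is pseudo-effective.
\end{enumerate}
Then $|\lfloor mN\rfloor|$ and $|K_X+\lfloor mN\rfloor|$ define birational maps for every integer
$$m\geq\frac{c}{\delta}\max\left\{1,\frac1{\ell(N)}\right\}.$$
Conversely, if $|\lfloor mN\rfloor|$ defines a birational map, then $m\geq1/\ell(N)$.
\end{thm}

The pair $(X,B)$ need not be lc, and $K_X+B$ need not even be $\Rr$-Cartier. For a Weil divisor $N$ one takes $B=0$ and $\delta=1$. Birkar's theorem, in the case $\epsilon=\frac12$, is the main input of the proof; we do not reprove it.

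\begin{rem}[Optimality]
Let $q\geq2$ be an integer, $\delta=2/q$ and $t\in(0,1]$. Let $X=\mathbb P^1\times A$, where $A$ is an abelian variety of dimension $d-1$. Let $F_1,\dots,F_q$ be distinct fibers of $X\to\mathbb P^1$, and let $L$ be the pullback of an ample divisor on $A$. Put
$$B=\delta\sum F_i,\qquad N=L+\frac tq\sum F_i.$$
Then $K_X+B\sim_{\Qq}0$ and $\ell(N)=t$, and $|\lfloor mN\rfloor|$ is not birational for $m<q/t=2/(\delta\ell(N))$. So the dependence on $\delta$ and $\ell(N)$ cannot be improved in any dimension.
\end{rem}

The cases $N=\pm K_X$ read as follows.

\begin{cor}\label{cor: canonical}
For every positive integer $d$ there is a positive integer $c$ with the following property. Let $X$ be a normal projective variety of dimension $d$ such that $K_X$ is $\Qq$-Cartier.
\begin{enumerate}
\item Suppose that $-K_X$ is nef and big, and let $m(X)$ be the least positive integer $m$ such that $|-mK_X|$ is birational. Then
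$$1\leq m(X)\,\ell(-K_X)\leq c.$$
In particular $\ell(-K_X)\leq c\cdot\vol(-K_X)^{1/d}$.
\item Suppose that $K_X$ is nef and big and $X$ is not uniruled. Then $|mK_X|$ is birational for every $m\geq c$.
\end{enumerate}
\end{cor}

Since Theorem \ref{thm: main} asks nothing of the singularities, it applies to lc centers through special points. This gives a Fujita-type statement with no assumption on the Cartier index.

\begin{thm}\label{thm: separation}
For every positive integer $d$ there is a positive integer $c$ with the following property. Let $\epsilon\in(0,1]$, and assume that
\begin{enumerate}
\item $X$ is a normal projective variety of dimension $d$, with smooth locus $U$, and $K_X$ is $\Qq$-Cartier,
\item $N$ is an ample $\Qq$-Cartier Weil divisor such that $N-K_X$ is nef, and
\item $N\cdot C\geq\epsilon$ for every rational curve $C$ that meets $U$.
\end{enumerate}
Then, for every integer $m\geq c/\epsilon$, the systems $|mN|$ and $|K_X+mN|$ have no base point on $U$ and separate any two points of $U$.
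\end{thm}

Condition (3) is necessary: if $|mN|$ is free on $U$ and separates its points, then $N\cdot C\geq1/m$ for every curve that meets $U$.

\begin{cor}\label{cor: denominators}
Fix a positive integer $d$ and real numbers $\epsilon\in(0,1]$ and $v>0$. There is a positive integer $k$ with the following property. Let $X$ and $N$ be as in Theorem \ref{thm: separation}, and suppose that $X$ has isolated singularities and $N^d\leq v$. Then there is a resolution $\pi\colon Y\to X$, which is an isomorphism over $U$, such that $k\pi^*D$ is integral for every $\Qq$-Cartier Weil divisor $D$ on $X$. In particular, $k^dN^d$ and all the numbers $kN\cdot C$, where $C\subset X$ is a curve, are integers.
\end{cor}

\begin{rem}[Lengths]
Fujino and Ishitsuka \cite{FI13} conjectured that the numbers $\min_C(-K_X\cdot C)$ satisfy the ACC for $\Qq$-factorial lc Fano varieties of Picard number one and fixed dimension. They proved the toric case, and Mayanskiy \cite{May14} treated surfaces. By Corollary \ref{cor: denominators}, these numbers can accumulate only at $0$ for Fano varieties of fixed dimension with bounded volume and isolated singularities. Here the singularities and the Picard number are otherwise arbitrary. This does not prove their conjecture, in which the volume is unbounded and the singularities need not be isolated.
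\end{rem}

\noindent\textit{Idea and sketch of the proof}. Take $B=0$ for simplicity. On a resolution $W\to X$ the singularities disappear, but two hypotheses of Birkar's theorem are lost. The pullback of $N$ acquires a fractional part with uncontrolled coefficients, and $K_W$ is no longer dominated by $N$.

We stop at an intermediate model $g\colon Y\to X$, namely a relative minimal model of $W$ with half of the exceptional divisor as boundary. The variety $Y$ is $\frac12$-lc. If $E$ is its reduced exceptional divisor, the negativity lemma shows that $2g^*N-K_Y-\frac12E$ is pseudo-effective. On the other hand, bend and break shows that $K_Y+\frac{2d}{\ell(N)}g^*N$ is pseudo-effective. When we add these two divisors, $K_Y$ cancels, so $E$ is dominated by a controlled multiple of $g^*N$. The number of components of $E$ plays no role. We can therefore move one copy of $E$ from the integral part of that multiple to its fractional part. The non-zero coefficients of the latter become at least $1$, and Birkar's theorem for $\Rr$-divisors applies.

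For Theorem \ref{thm: separation} we cut down non-klt loci by the method of Angehrn and Siu \cite{AS95}. This requires a lower bound for the volume of $N$ on each lc center. The restriction of $N$ to such a center need not be integral. However, the discriminant has coefficient at least $\frac12$ wherever integrality fails, so Theorem \ref{thm: main} applies with $\delta=\frac12$.

\medskip
\noindent\textit{Structure of this paper}. Section \ref{sec: prelim} fixes conventions and states the results that we quote. Section \ref{sec: bir} constructs the model $Y$ and proves Theorem \ref{thm: main}. Section \ref{sec: centers} bounds the volumes of lc centers and proves Theorem \ref{thm: separation}. The corollaries are proved in Section \ref{sec: cor}.

\section{Preliminaries}\label{sec: prelim}

Our terminology for pairs and the minimal model program is that of \cite{KM98,BCHM10}. A variety is $\epsilon$-lc if all its log discrepancies are at least $\epsilon$. An \emph{lc center} of a pair is the center of a divisor of log discrepancy zero, such that the pair is lc at the generic point of this center. The pair need not be lc elsewhere.

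\subsection{Divisors}

\begin{defn}
An $\Rr$-divisor $D$ on a normal projective variety, not necessarily $\Rr$-Cartier, is \emph{pseudo-effective} if $D+A$ is $\Rr$-linearly equivalent to an effective divisor for every ample $\Rr$-divisor $A$.
\end{defn}

For $\Rr$-Cartier divisors this is the usual notion. It is preserved by sums and by birational pushforward.

\subsection{Birationality and volumes}

The following is the form of \cite[Theorem 1.1]{Bir23} for $\Rr$-divisors, which is described after that theorem and proved in \cite[Section 4]{Bir23}. We fix its two parameters to be $\frac12$ and $1$.

\begin{thm}[Birkar]\label{thm: birkar}
For every positive integer $d$ there is a positive integer $m_0$ with the following property. Let $Y$ be a projective $\frac12$-lc variety of dimension $d$, and let $M$ be a nef and big $\Rr$-divisor such that $M-K_Y$ is pseudo-effective. Suppose that $M=P+R$, where $P$ is integral and pseudo-effective, and $R\geq0$ has all its non-zero coefficients at least $1$. Then $|\lfloor m_0M\rfloor+L|$ and $|K_Y+\lfloor m_0M\rfloor+L|$ are birational for every integral pseudo-effective divisor $L$.
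\end{thm}

\begin{lem}[{\cite[Lemma 3.2]{HMX13}}]\label{lem: hmx}
Let $W$ be a smooth projective variety of dimension $d$, let $\Sigma$ be a reduced divisor, and let $M$ be a base point free divisor that defines a birational morphism. Put $H=2(2d+1)M$. Then
$$\Sigma\cdot H^{d-1}\leq2^d\vol(K_W+\Sigma+H).$$
\end{lem}

\subsection{Rational curves}

\begin{thm}[{\cite{MM86}, \cite[Theorem II.5.8]{Kol96}}]\label{thm: mm}
Let $X$ be a normal projective variety of dimension $d$, let $N$ be a nef $\Rr$-Cartier $\Rr$-divisor, and let $\Gamma$ be a projective curve in the smooth locus of $X$ with $K_X\cdot\Gamma<0$. Then through every point of $\Gamma$ there is a rational curve $C$ with
$$N\cdot C\leq2d\,\frac{N\cdot\Gamma}{-K_X\cdot\Gamma}.$$
\end{thm}

The rational curves on $X$ lie in countably many families. So if $\Gamma$ moves in a covering family, then the right hand side is an upper bound for $\ell(N)$. Note also that $\ell(N)$ does not change under birational pullback.

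\subsection{Adjunction to lc centers}

Let $X$ be normal, and let $\Theta\geq0$ be a $\Qq$-divisor such that $K_X+\Theta$ is $\Qq$-Cartier. Let $V$ be an lc center of $(X,\Theta)$, with normalization $\nu\colon Z\to V$. Consider the divisors $T$ over $X$ that have log discrepancy zero and center $V$. Realize such a $T$ on a log resolution, with induced morphism $f_T\colon T\to Z$, and define $K_T+\Theta_T=(K_X+\Theta)|_T$ by divisorial adjunction. For a prime divisor $P\subset Z$, put
$$\alpha_{P,T}=\sup\{\lambda\mid(T,\Theta_T+\lambda f_T^*P)\text{ is sub-lc over the generic point of }P\}.$$
The \emph{discriminant} is $B_Z=\sum_P(1-\inf_T\alpha_{P,T})P$.

\begin{thm}[{\cite[Theorem 1.2 and Definition 1.3]{FH23}}]\label{thm: adjunction}
The $\Qq$-divisor $B_Z$ is effective, and
$$\nu^*(K_X+\Theta)\sim_{\Qq}K_Z+B_Z+M_Z$$
for a $\Qq$-divisor $M_Z$. If $X$ is projective, then $M_Z$ is the pushforward of a nef divisor from a birational model of $Z$.
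\end{thm}

\section{Effective birationality}\label{sec: bir}

\subsection{The pseudo-effective threshold}

The next lemma is a standard consequence of bend and break.

\begin{lem}\label{lem: threshold}
Let $W$ be a smooth projective variety of dimension $d$, and let $N$ be a nef $\Rr$-divisor. If $t>0$ and $t\,\ell(N)\geq2d$, then $K_W+tN$ is pseudo-effective.
\end{lem}

\begin{proof}
Suppose not. By \cite{BDPP13}, there is a covering family of curves whose general member $\Gamma$ is irreducible and satisfies $(K_W+tN)\cdot\Gamma<0$. Then $-K_W\cdot\Gamma>tN\cdot\Gamma\geq0$. Theorem \ref{thm: mm} gives $\ell(N)<2d/t$, a contradiction.
\end{proof}

\subsection{A model with bounded singularities}

\begin{lem}[Key Lemma]\label{lem: key}
Let $X,B,N,\delta$ be as in Theorem \ref{thm: main}, and let $k$ be a positive integer with $k\,\ell(N)\geq2d$. Then there is a projective birational morphism $g\colon Y\to X$ with the following properties. Write $N_Y=g^*N$, and let $S$ be the reduced divisor formed by the $g$-exceptional prime divisors and the components of $g_*^{-1}B$. Then
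\begin{enumerate}
\item $Y$ is $\Qq$-factorial and $\frac12$-lc,
\item $2N_Y-K_Y$ is pseudo-effective, and
\item $(k+2)N_Y-\frac\delta2S$ is pseudo-effective.
\end{enumerate}
\end{lem}

\begin{proof}
Since $N$ is big and $N-(K_X+B)$ is pseudo-effective, we have $2N-(K_X+B)\sim_{\Rr}G$ for some $G\geq0$. Put $\Delta=B+G$. Then $K_X+\Delta\sim_{\Rr}2N$. In particular $K_X+\Delta$ is $\Rr$-Cartier.

Let $f\colon W\to X$ be a log resolution, with reduced exceptional divisor $E_W$. The pair $(W,\frac12E_W)$ is log smooth and $\frac12$-lc. By \cite{BCHM10}, a $(K_W+\frac12E_W)$-MMP over $X$ with scaling terminates with a $\Qq$-factorial model $g\colon Y\to X$ on which $K_Y+\frac12E$ is nef over $X$. Here $E$ is the reduced exceptional divisor of $g$. Log discrepancies do not decrease in an MMP, so $(Y,\frac12E)$ is $\frac12$-lc. This gives (1).

Write $K_Y+\Delta_Y=g^*(K_X+\Delta)$, with $g_*\Delta_Y=\Delta$. The divisor $-(\Delta_Y-\frac12E)$ is nef over $X$, and $g_*(\Delta_Y-\frac12E)=\Delta\geq0$. By the negativity lemma \cite[Lemma 3.39]{KM98}, $\Delta_Y\geq\frac12E$. The non-exceptional part of $\Delta_Y$ is $g_*^{-1}\Delta\geq g_*^{-1}B$. Hence
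\begin{equation}\label{eq: upper}
2N_Y-K_Y\sim_{\Rr}\Delta_Y\geq\tfrac\delta2S,
\end{equation}
which gives (2).

By Lemma \ref{lem: threshold}, $K_W+kf^*N$ is pseudo-effective. Since $W\dashrightarrow Y$ is a birational contraction over $X$, the divisor $K_Y+kN_Y$ is pseudo-effective too. By \eqref{eq: upper},
$$(k+2)N_Y-\tfrac\delta2S\sim_{\Rr}(K_Y+kN_Y)+(\Delta_Y-\tfrac\delta2S),$$
and (3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{proof}
We prove the converse first. Suppose that $|\lfloor mN\rfloor|$ is birational. On a suitable resolution $f\colon W\to X$ we have $mf^*N\sim M+F$, where $F\geq0$ and $|M|$ is free and birational. A general member $C$ of a covering family of curves on $W$ satisfies $M\cdot C\geq1$ and $F\cdot C\geq0$. So $m\,\ell(N)\geq1$. As $N$ is big, this also shows that $\ell(N)>0$.

Now put
$$k=\max\left\{1,\left\lceil\frac{2d}{\ell(N)}\right\rceil\right\},\qquad j=\left\lceil\frac{4(k+2)}{\delta}\right\rceil,$$
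and let $g\colon Y\to X$, $N_Y$ and $S$ be given by Lemma \ref{lem: key}. Let $r\geq j$ be an integer. By Lemma \ref{lem: key}(3), $rN_Y-2S$ is pseudo-effective. Since $\Supp\{N\}\subset\Supp B$, the fractional part of $rN_Y$ is supported on $S$. Thus $\lfloor rN_Y\rfloor-S\geq rN_Y-2S$, and
\begin{equation}\label{eq: floor}
\lfloor rN_Y\rfloor-S\ \text{ is pseudo-effective for every integer }r\geq j.
\end{equation}
Consider the decomposition
$$jN_Y=(\lfloor jN_Y\rfloor-S)+(\{jN_Y\}+S).$$
The first summand is integral and pseudo-effective. The second is effective, and its non-zero coefficients are at least $1$. Moreover $jN_Y-K_Y$ is pseudo-effective by Lemma \ref{lem: key}(2). So Theorem \ref{thm: birkar} applies to $M=jN_Y$.

Let $m\geq(m_0+1)j$ be an integer, and put $L=\lfloor(m-m_0j)N_Y\rfloor$. This divisor is pseudo-effective by \eqref{eq: floor}, and
$$\lfloor m_0jN_Y\rfloor+L\leq\lfloor mN_Y\rfloor.$$
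Therefore $|\lfloor mN_Y\rfloor|$ and $|K_Y+\lfloor mN_Y\rfloor|$ are birational. Pushing forward by $g$, we see that $|\lfloor mN\rfloor|$ and $|K_X+\lfloor mN\rfloor|$ are birational.

Finally, $j\leq13k/\delta$ and $k\leq3d\max\{1,1/\ell(N)\}$. So we may take $c=39d(m_0+1)$.
\end{proof}

\section{Lc centers and separation of points}\label{sec: centers}

\subsection{Fractional parts and the discriminant}

For a divisorial center, the next lemma is the familiar fact that the different has coefficient at least $1-\frac1e$ at a point of index $e$. Restrictions of Weil divisors to non-klt centers are also studied in \cite[Section 3]{Bir23}.

\begin{lem}\label{lem: half}
Let $X,\Theta,V,Z,B_Z$ be as in Theorem \ref{thm: adjunction}, and suppose that $V$ meets the smooth locus of $X$. Let $N$ be a $\Qq$-Cartier Weil divisor whose support does not contain $V$, and put $N_Z=\nu^*N$. If $P\subset Z$ is a prime divisor with $\mult_PN_Z\notin\mathbb Z$, then $\mult_PB_Z\geq\frac12$.
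\end{lem}

\begin{proof}
The statement is local near the image in $X$ of the generic point of $P$. So we may assume that a multiple of $N$ is principal. Let $\rho\colon X'\to X$ be a connected component of the associated cyclic cover. Then $\rho^*N$ is Cartier and $\rho$ is \'etale over the smooth locus of $X$. In particular $K_{X'}+\Theta'=\rho^*(K_X+\Theta)$, where $\Theta'=\rho^*\Theta\geq0$.

Let $V'$ be a component of $\rho^{-1}(V)$ that dominates $V$. It is an lc center of $(X',\Theta')$, because $\rho$ is \'etale over the generic point of $V$. Let $Z'$ be its normalization, and let $P'\subset Z'$ be a prime divisor over $P$, with ramification index $e$. The pullback of $N_Z$ to $Z'$ is Cartier, so $e\mult_PN_Z\in\mathbb Z$. Hence $e\geq2$.

Fix $\lambda>1/e$. By Theorem \ref{thm: adjunction} we have $\mult_{P'}B_{Z'}\geq0$. So there is a divisor $T'$ over $X'$, with log discrepancy zero and center $V'$, such that
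$$(T',\Theta'_{T'}+\lambda e\,f_{T'}^*P')$$
is not sub-lc over the generic point of $P'$. The valuation of $T'$ restricts to that of a divisor $T$ over $X$, with log discrepancy zero and center $V$. On suitable models, $T'\to T$ is a generically finite morphism, and $K_{T'}+\Theta'_{T'}$ is the pullback of $K_T+\Theta_T$, since residues commute with pullback. Over the generic point of $P'$, the pullback of $f_T^*P$ is $ef_{T'}^*P'$. A crepant generically finite pullback of a sub-lc pair is sub-lc (cf. \cite[Proposition 5.20]{KM98}). So $(T,\Theta_T+\lambda f_T^*P)$ is not sub-lc over the generic point of $P$.

Letting $\lambda$ tend to $1/e$, we get $\mult_PB_Z\geq1-\frac1e\geq\frac12$.
\end{proof}

\subsection{Volumes of lc centers}

In this subsection and the next one, $X$, $U$ and $N$ satisfy the assumptions of Theorem \ref{thm: separation} with $\epsilon=1$. Let $c_1$ be the largest of the constants of Theorem \ref{thm: main} in dimensions at most $d$.

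\begin{prop}\label{prop: volume}
Let $b\geq0$ be an integer, and let $\Theta\geq0$ be a $\Qq$-divisor with $\Theta\sim_{\Qq}\beta N$, where $\beta\leq b$. Let $V$ be either $X$ or an lc center of $(X,\Theta)$ that meets $U$. If $e=\dim V>0$, then
$$\bigl(2c_1(b+1)N\bigr)^e\cdot V\geq1.$$
\end{prop}

\begin{proof}
If $V=X$, apply Theorem \ref{thm: main} with $B=0$. Suppose that $V\neq X$. Since $N$ is Cartier at the generic point of $V$, we may replace it with a linearly equivalent divisor whose support does not contain $V$. We use the notation of Theorem \ref{thm: adjunction} and Lemma \ref{lem: half}.

Let $B$ be the part of $B_Z$ with coefficients at least $\frac12$, and put $N'=(b+1)N_Z$. By Lemma \ref{lem: half}, $\Supp\{N'\}\subset\Supp B$. Moreover,
$$N'-(K_Z+B)\sim_{\Qq}\nu^*\bigl(N-K_X+(b-\beta)N\bigr)+(B_Z-B)+M_Z$$
is a sum of pseudo-effective divisors. A general member of a covering family of rational curves on $Z$ maps birationally onto a rational curve that meets $U$. So $\ell(N')\geq1$. By Theorem \ref{thm: main} with $\delta=\frac12$, the system $|\lfloor2c_1N'\rfloor|$ is birational. Hence $\vol(2c_1N')\geq1$.
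\end{proof}

\subsection{Isolated non-klt points}

The following argument is that of Angehrn and Siu \cite{AS95}; see also \cite[Section 6]{Kol97} and \cite[Section 10.4]{Laz04}. We include it to make clear that the singularities away from the chosen point are irrelevant.

\begin{prop}\label{prop: isolate}
For every integer $b_0\geq0$ there is an integer $b_1$, depending only on $d$ and $b_0$, with the following property. Let $p\in U$. Let $\Theta_0\geq0$ be a $\Qq$-divisor such that $\Theta_0\sim_{\Qq}\beta_0N$ with $\beta_0\leq b_0$, and $(X,\Theta_0)$ is klt at $p$. Then there is a $\Qq$-divisor $\Theta\geq\Theta_0$ such that $\Theta\sim_{\Qq}\beta N$ with $\beta\leq b_1$, and $p$ is an isolated point of $\Nklt(X,\Theta)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop: volume}, $(2c_1(d+1)N)^d>d^d$. So some effective $\Qq$-divisor that is $\Qq$-linearly equivalent to $2c_1(d+1)N$ has multiplicity greater than $d$ at $p$. Scaling it down, we get $D\geq0$ such that $(X,\Theta_0+D)$ is lc but not klt at $p$.

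Suppose, more generally, that $D\geq0$ has this last property, and that $\Theta_0+D\sim_{\Qq}\beta N$ with $\beta\leq b$ for an integer $b$. Let $V$ be an irreducible component of $\Nklt(X,\Theta_0+D)$ through $p$, of maximal dimension $e$. If $e=0$ we stop. Otherwise put $\gamma=2c_1(b+1)(d+1)$. We will decrease $e$ while replacing $b$ with $b+\gamma$. At most $d$ such steps prove the proposition.

The variety $V$ is an lc center, so $(\gamma N)^e\cdot V>e^e$ by Proposition \ref{prop: volume}. Choose a smooth affine curve $T$, a point $0\in T$ and a morphism $T\to V$, $t\mapsto p_t$, such that $p_0=p$ and the image passes through a general point of $V$. Let $k$ be large and divisible. Counting conditions over the generic point of $T$, and then shrinking $T$ around $0$, we find a family of non-zero sections of $k\gamma N|_V$, indexed by $T$, whose general member vanishes to order greater than $ke$ at $p_t$. By Serre vanishing it lifts to a family of sections $s_t\in H^0(X,k\gamma N)$. We add to all the $s_t$ the same general section of the globally generated sheaf $\mathcal I_V(k\gamma N)$, and put $G_t=\frac1k\operatorname{div}(s_t)$.

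For general $t$, the point $p_t$ is smooth on $V$ and $\mult_{p_t}(G_t|_V)>e$. On a log resolution, take a divisor of log discrepancy zero that dominates $V$. Its fiber over $p_t$ has codimension $e$ in it, and the restriction of $G_t$ has multiplicity greater than $e$ along this fiber. By adjunction, $(X,\Theta_0+D+G_t)$ is not lc at $p_t$. Working over the generic point of $T$, we find a rational number $\eta\in(0,1)$ such that $(X,\Theta_0+(1-\eta)D+G_t)$ is not lc at $p_t$ for general $t$. By semicontinuity of lc thresholds, $(X,\Theta_0+(1-\eta)D+G_0)$ is not klt at $p$.

The pair $(X,\Theta_0+(1-\eta)D)$ is klt near $p$. Let $\lambda\in(0,1]$ be the lc threshold of $G_0$ at $p$ with respect to this pair, and put $D'=(1-\eta)D+\lambda G_0$. Then $(X,\Theta_0+D')$ is lc but not klt at $p$. Near $p$ it is klt outside $\Supp G_0$. It is also klt outside $V$ near $p$, by Bertini's theorem, because $kG_0$ is a general member of a linear system that is free outside $V$. Since $V\not\subset\Supp G_0$, the non-klt locus of $(X,\Theta_0+D')$ has dimension less than $e$ at $p$. We replace $D$ with $D'$.
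\end{proof}

\subsection{Proof of Theorem \ref{thm: separation}}

\begin{proof}
Put $a=\lceil1/\epsilon\rceil$. Then $aN$ satisfies the assumptions with $\epsilon=1$, so Proposition \ref{prop: isolate} applies to it. Let $p,q\in U$ be distinct points. Starting from $\Theta_0=0$, we get $\Theta_1$ such that $p$ is an isolated point of $\Nklt(X,\Theta_1)$. If $q\in\Nklt(X,\Theta_1)$, put $\Theta_2=\Theta_1$. Otherwise apply the proposition to $\Theta_1$ at $q$, and call the result $\Theta_2$. In both cases $\Nklt(X,\Theta_2)$ contains $p$ and $q$, and one of them is an isolated point of it. We have $\Theta_i\sim_{\Qq}\beta_iaN$ with $\beta_i\leq b$, for an integer $b$ that depends only on $d$.

Let $m\geq ab+2$, let $L$ be $mN$ or $K_X+mN$, and let $\Theta$ be $\Theta_1$ or $\Theta_2$. Then $L-K_X-\Theta$ is ample. Take a sufficiently high log resolution $f\colon W\to X$, and put
$$\mathcal G=f_*\Oo_W\bigl(K_W+\lceil f^*(L-K_X-\Theta)\rceil\bigr).$$
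This is a subsheaf of $\Oo_X(L)$. On $U$ it equals $\Oo_X(L)\otimes\mathcal J(\Theta)$, where $\mathcal J$ denotes the multiplier ideal. Kawamata--Viehweg vanishing on $W$ gives $H^1(X,\mathcal G)=0$. So the map
$$H^0(X,\Oo_X(L))\to H^0(X,\Oo_X(L)/\mathcal G)$$
is surjective. Hence, for any isolated point of $\Nklt(X,\Theta)\cap U$, some section of $L$ is non-zero there and vanishes at all the other points of $\Nklt(X,\Theta)\cap U$.

Taking $\Theta=\Theta_1$ shows that $p$ is not a base point of $|L|$. As $p$ is arbitrary, $|L|$ is free on $U$. Taking $\Theta=\Theta_2$ shows that $|L|$ separates $p$ and $q$. Since $ab+2\leq(2b+2)/\epsilon$, we may take $c=2b+2$.
\end{proof}

\section{Proofs of Corollaries \ref{cor: canonical} and \ref{cor: denominators}}\label{sec: cor}

\begin{proof}[Proof of Corollary \ref{cor: canonical}]
Part (2) is Theorem \ref{thm: main} with $B=0$, $N=K_X$ and $\ell(N)=+\infty$.

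For (1), put $N=-K_X$ and $\ell=\ell(N)$. A general complete intersection curve lies in the smooth locus of $X$ and has positive $N$-degree. So $\ell\leq2d$ by Theorem \ref{thm: mm}, and $\max\{1,1/\ell\}\leq2d/\ell$. Theorem \ref{thm: main} now gives $1\leq m(X)\ell\leq c$, after enlarging its constant. Since $|m(X)N|$ is birational, $\vol(N)\geq m(X)^{-d}\geq(\ell/c)^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: denominators}]
We may assume that $d\geq2$. Below, ``bounded'' means bounded in terms of $d$, $\epsilon$ and $v$.

\medskip
\noindent\textbf{Step 1}. We construct a bounded model that maps to $X$.

By Theorem \ref{thm: separation}, there is a bounded $m$ such that $|mN|$ defines an injective morphism on $U$. Choose a resolution $f\colon W\to X$, which is an isomorphism over $U$, on which the moving part $M$ of this system is free. Let $X'$ be the normalization of the image of the morphism given by $|M|$. The induced morphism $\phi\colon W\to X'$ is birational.

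A curve contracted by $\phi$ does not meet $f^{-1}(U)$. Since $X\setminus U$ is finite, it is contracted by $f$. By the rigidity lemma, $f=h\circ\phi$ for a morphism $h\colon X'\to X$, and $h$ is an isomorphism over $U$.

We have $M^d\leq m^dv$. Let $\Sigma$ be the reduced exceptional divisor of $f$, and let $H=2(2d+1)M$. Pushing forward to $X$ and using that $N-K_X$ is nef, we get
$$\vol(K_W+\Sigma+H)\leq\vol\bigl(K_X+2(2d+1)mN\bigr)\leq\bigl(2(2d+1)m+1\bigr)^dv.$$
So $\Sigma\cdot M^{d-1}$ is bounded, by Lemma \ref{lem: hmx}. Subvarieties of bounded degree form a bounded family, and so do their normalizations. Hence $(X',\phi_*\Sigma)$ belongs to a bounded family. Note that $\phi_*\Sigma$ is the reduced exceptional divisor of $h$.

\medskip
\noindent\textbf{Step 2}. We bound the denominators.

Stratify the base of this family and resolve the total spaces. We obtain a resolution $Y\to X'$, which is an isomorphism over the smooth locus of $X'$, such that $(Y,\sum_{i=1}^sE_i)$ belongs to a bounded family. Here $E_1,\dots,E_s$ are the exceptional prime divisors of the induced morphism $\pi\colon Y\to X$. This morphism is an isomorphism over $U$, so each $E_i$ maps to a point.

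By boundedness, we can choose a very ample divisor $A$ on $Y$ so that the integer matrix
$$Q=(E_i\cdot E_j\cdot A^{d-2})_{1\leq i,j\leq s}$$
belongs to a finite set. On a general complete intersection surface cut out by $|A|$, the $E_i$ restrict to non-zero effective divisors without common components, and $\pi$ contracts these divisors. So $Q$ is negative definite by the Hodge index theorem. Let $k$ be a positive common multiple of the finitely many possible values of $\det Q$.

Let $D$ be a $\Qq$-Cartier Weil divisor on $X$, and write $\pi^*D=\pi_*^{-1}D+\sum b_iE_i$. Since $\pi^*D\cdot E_j\cdot A^{d-2}=0$, we have
$$\sum_ib_i\,E_i\cdot E_j\cdot A^{d-2}=-\pi_*^{-1}D\cdot E_j\cdot A^{d-2}\in\mathbb Z$$
for every $j$. By Cramer's rule, $kb_i\in\mathbb Z$ for every $i$. So $k\pi^*D$ is integral.

In particular $k\pi^*N$ is Cartier, and $k^dN^d\in\mathbb Z$. Every curve $C\subset X$ meets $U$, so its strict transform maps birationally onto it. Thus $kN\cdot C\in\mathbb Z$.
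\end{proof}

\end{document}
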